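\documentclass[11pt]{article}
\usepackage[a4paper,width=160mm,height=250mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\dist{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth\cr}}}
\newcommand\D{\mathcal{D}}
\newcommand\bbX{\mathbb{X}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title{Adjoints from uniform limits:\\ Cauchy sequences in partial metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small
{\bf Abstract.} A generalised partial metric space is a category enriched in the quantaloid of diagonals of Lawvere's quantale. Hofmann and Stubbe proved that, when self-distances are finite, its Cauchy sequences correspond up to equivalence with its left adjoint presheaves of finite type, convergence corresponding with representability. We derive this theorem from a single estimate: the amount by which a point fails to witness the unit of an adjunction is, up to a factor $3$, the uniform distance to the adjunction represented by that point. Adjoint pairs turn out to be the uniform limits of representable pairs, and the correspondence amounts to taking limits in a complete metric space. Distances may be asymmetric, non-separating or infinite, and the proof uses nothing from enriched category theory beyond its definitions.
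}\end{quote}

\section{Introduction}

In the terminology of \cite{hofstu18}, a \emph{finitely typed generalised partial metric} on a set $X$ is a function $p\colon X\times X\to[0,\infty]$ subject to three axioms:

[P1] $p(x,x)\vee p(y,y)\leq p(x,y)$,

[P2] $p(x,z)\leq p(x,y)-p(y,y)+p(y,z)$,

[P3] $p(x,x)<\infty$.\\
Matthews' partial metrics \cite{mat94} are those which are moreover symmetric, separating and finite. Lawvere's generalised metrics \cite{law73} are those with $p(x,x)=0$ throughout.

Lawvere regarded the latter as categories enriched in the quantale $R=([0,\infty]^{\sf op},+,0)$, and found that equivalence classes of Cauchy sequences are then the same as left adjoint presheaves. Partial metrics are enriched categories too \cite{hohkub11,puzha12}, the base being the quantaloid $\D(R)$ of diagonals in $R$ \cite{stu14}. Hofmann and Stubbe extended Lawvere's correspondence to all spaces satisfying [P1]--[P3], with convergence taken in a topology that comes from the enrichment \cite[Theorem 5.3.6]{hofstu18}. The purpose of this note is to give a simpler proof of their theorem.

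The proof in \cite{hofstu18} begins with a lemma on double nets. It continues with separate arguments for the unit, for the counit, and for the correspondence being well defined, injective and surjective. The description of convergence is reached by another route, through symmetrisation and change of base. Here one inequality replaces all of these steps. We send each point $x$ to the triple $(p(x,x),p(-,x),p(x,-))$ in a space of functions with the supremum metric. The inequality shows that this map respects closure, Cauchyness and equivalence, and that the closure of its image consists of the adjoint pairs. The only analytic input is that uniformly Cauchy sequences of functions converge uniformly. In particular Lawvere's theorem is not used, but is recovered as a special case.

The note is organised as follows. Section \ref{A} collects the definitions that occur in the theorem. Section \ref{B} introduces the function space and proves the inequality (Lemma \ref{key}). In Section \ref{C} we apply it, first to convergence and then to Cauchy sequences, and so obtain the theorem (Theorem \ref{main}). We finish with the points of infinite self-distance and the partial metric on the completion.

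The ingredients have a history. Completing a metric space inside a function space goes back to Kuratowski \cite{kur35}. Our triples are the partial and asymmetric form of Kat\v{e}tov's functions \cite{kat88}; pairs of this kind also describe the Isbell hull of a generalised metric space \cite{kemkunota12,wil13}. Completions by means of the Yoneda embedding are studied in \cite{bonbrerut98}. Closest to our approach is Hofmann and Tholen's description of the Cauchy completion as the \emph{categorical} closure of the representables \cite{hoftho10}, which they apply to metric spaces in \cite{hoftho25}, and which is extended to quantaloids in \cite[Example 4.1.7]{hofstu18}. Direct comparisons of Cauchy sequences with adjoint distributors are made in \cite{hofrei13} over a quantale, where types play no role, and, as reported in \cite{hofstu18}, in \cite{puzha12} for partial metrics. What we add is the observation that, if type, presheaf and candidate right adjoint are kept together, one estimate for the ordinary supremum metric proves the whole theorem.

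\section{Preliminaries on partial metrics as enriched categories}\label{A}

The definitions in this section are those of \cite{hofstu18}, written out numerically; see \cite{stu05} for the general theory. The symbols $\leq$, $\vee$, $\wedge$, $\sup$ and $\inf$ always refer to the natural order of $[0,\infty]$. We give $[0,\infty]$ the distance $|u-v|$, where $|\infty-\infty|=0$ and $\infty$ is at infinite distance from every real number. It is complete for this distance. Metrics are allowed to take the value $\infty$.

\subsection{Presheaves and adjoints}

The objects of the quantaloid $\D(R)$ are the elements of $[0,\infty]$. An arrow from $q$ to $r$ is a number $u\geq q\vee r$, parallel arrows are ordered by $\geq$, and the identity on $q$ is $q$. The composite of $u\colon q\to r$ and $v\colon r\to s$ is $v-r+u$, to be read as $\infty$ if $r=\infty$. A $\D(R)$-category $\bbX$ is thus a pair $(X,p)$ satisfying [P1] and [P2], called a \emph{generalised partial metric space}. The \emph{type} of a point $x$ is $tx=p(x,x)$. Except in Corollary \ref{cor}, we assume [P3] as well.

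A \emph{Cauchy presheaf} (or Cauchy distributor) of type $q$ is a distributor $\phi\colon\one_q\dist\bbX$ with a right adjoint $\psi\colon\bbX\dist\one_q$, where $\one_q$ is the singleton of type $q$. Explicitly, $\phi$ and $\psi$ are functions $X\to[0,\infty]$ such that, for all $x,y\in X$,
\begin{itemize}\setlength{\itemindent}{2em}
\item[{\tt [A1]}] $q\vee tx\leq\phi(x)\wedge\psi(x)$,
\item[{\tt [A2]}] $\phi(y)\leq p(y,x)-tx+\phi(x)$ \ and \ $\psi(y)\leq\psi(x)-tx+p(x,y)$,
\item[{\tt [A3]}] $p(y,x)\leq\phi(y)-q+\psi(x)$,
\item[{\tt [A4]}] $\inf_{z\in X}\big(\psi(z)-tz+\phi(z)\big)\leq q$.
\end{itemize}
The first two conditions make $\phi$ and $\psi$ distributors, the third is the counit and the fourth is the unit. We are concerned with finite type, $q<\infty$.

Right adjoints are unique. Indeed, if $\psi'$ is a second one, then {\tt [A2]} for $\psi$ and {\tt [A3]} for $\psi'$ give $\psi(y)\leq(\psi(x)-tx+\phi(x)-q)+\psi'(y)$, so $\psi\leq\psi'$ by {\tt [A4]}; and symmetrically $\psi'\leq\psi$. We may therefore identify a Cauchy presheaf of finite type with the triple $(q,\phi,\psi)$. The presheaf \emph{represented} by $x\in X$ becomes the triple
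$$\hat x=\big(tx,\ p(-,x),\ p(x,-)\big),$$
for which {\tt [A1]}--{\tt [A3]} are instances of [P1] and [P2], and {\tt [A4]} is witnessed by $z=x$.

\subsection{Closure and sequences}

For $S\subseteq T\subseteq X$, one calls $S$ \emph{fully dense} in $T$ if
\begin{equation}\label{dense}
p(y,x)=\inf_{s\in S}\big(p(y,s)-ts+p(s,x)\big)\quad\text{for all }x,y\in T.
\end{equation}
The \emph{categorical closure} of $S$ is the largest such $T$, and \emph{convergence} in $(X,p)$ refers to this closure. (That it exists, and defines a topology, will follow from Proposition \ref{conv}.)

A sequence $(x_n)_n$ is \emph{typed} if $(tx_n)_n$ has a finite limit. Two typed sequences are \emph{equivalent} if
$$\lim_n p(x_n,y_n)=\lim_n tx_n=\lim_n ty_n=\lim_n p(y_n,x_n).$$
A sequence $(x_n)_n$ is \emph{Cauchy} if the net $(p(x_n,x_m))_{n,m}$ is Cauchy, or equivalently convergent, in $[0,\infty]$. Its limit is then finite, because $\infty$ is isolated and the diagonal terms are finite. In particular, Cauchy sequences are typed.

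\section{A metric from enrichment}\label{B}

\subsection{Kat\v{e}tov triples}

Our function space is obtained by leaving the unit out of the definition of an adjunction.

\begin{definition}
A {\bf Kat\v{e}tov triple}\footnote{Such a triple is a way of adjoining to $X$ a point $*$ of finite type, by $p(*,*)=q$, $p(y,*)=\phi(y)$ and $p(*,y)=\psi(y)$. Kat\v{e}tov's functions do the same for metric spaces.} $a=(q,\phi,\psi)$ consists of $q\in[0,\infty[$ and $\phi,\psi\colon X\to[0,\infty]$ satisfying {\tt [A1]}--{\tt [A3]}. We write $K$ for the set of these triples, with the supremum metric
$$d(a,a')=|q-q'|\vee\sup_{y\in X}|\phi(y)-\phi'(y)|\vee\sup_{y\in X}|\psi(y)-\psi'(y)|.$$
\end{definition}

The metric space $K$ is complete. Indeed, a uniformly Cauchy sequence of functions into a complete space converges uniformly, and the inequalities {\tt [A1]}--{\tt [A3]}, in which only finite numbers are subtracted, pass to the limit.

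\subsection{The estimate}

Besides $d(a,\hat x)$, there are two other ways to compare a triple $a=(q,\phi,\psi)$ with a point $x$:
\begin{align*}
\rho(a,x)&=|q-tx|\vee|\phi(x)-tx|\vee|\psi(x)-tx|,\\
\delta(a,x)&=\psi(x)-tx+\phi(x)-q.
\end{align*}
The first suits the definitions concerning sequences, and the second is the excess at $x$ in the unit inequality. All three agree up to a constant factor.

\begin{lemma}\label{key}
For all $a\in K$ and $x\in X$,
$$\rho(a,x)\leq d(a,\hat x)\leq\delta(a,x)\leq3\rho(a,x).$$
\end{lemma}
\begin{proof}
For the first inequality take $y=x$ in the definition of $d$. For the third, write $\delta(a,x)=(\phi(x)-tx)+(\psi(x)-tx)+(tx-q)$. For the second, we have
$$\delta(a,x)=[\phi(x)-tx]+[\psi(x)-q]=[\psi(x)-tx]+[\phi(x)-q].$$
By {\tt [A1]} the four brackets are non-negative, so each is at most $\delta(a,x)$. Now {\tt [A1]}--{\tt [A3]} give, for every $y\in X$,
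\begin{align*}
q&\leq tx+[\phi(x)-tx], & tx&\leq q+[\phi(x)-q],\\
\phi(y)&\leq p(y,x)+[\phi(x)-tx], & p(y,x)&\leq\phi(y)+[\psi(x)-q],\\
\psi(y)&\leq p(x,y)+[\psi(x)-tx], & p(x,y)&\leq\psi(y)+[\phi(x)-q].
\end{align*}
So every coordinate of $a$ is within $\delta(a,x)$ of the same coordinate of $\hat x$.
\end{proof}

\section{Adjoints from uniform limits}\label{C}

\subsection{Convergence}

The categorical topology of $X$ is the one induced from $K$:

\begin{proposition}\label{conv}
The categorical closure of $S\subseteq X$ is $T=\{x\in X\mid\inf_{s\in S}d(\hat x,\hat s)=0\}$. Hence $x_n\to x$ in $(X,p)$ if and only if $\hat x_n\to\hat x$ in $K$.
\end{proposition}
\begin{proof}
If $S$ is fully dense in a set containing $x$, then \eqref{dense} with $y=x$ reads $\inf_{s\in S}\delta(\hat x,s)=0$, so $x\in T$ by Lemma \ref{key}. Conversely, for $x\in T$ choose $s_n\in S$ with $\hat s_n\to\hat x$. For every $y$,
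$$p(y,s_n)-ts_n+p(s_n,x)\ \longrightarrow\ p(y,x)-tx+p(x,x)=p(y,x).$$
Together with [P2] this gives \eqref{dense}, so $S$ is fully dense in $T$.
\end{proof}

\subsection{Cauchy sequences and Cauchy presheaves}

The other two notions concerning sequences are also induced from $K$:

\begin{proposition}\label{seq}
Typed sequences $(x_n)_n$ and $(y_n)_n$ are equivalent if and only if $d(\hat x_n,\hat y_n)\to0$. A sequence $(x_n)_n$ is Cauchy in $(X,p)$ if and only if $(\hat x_n)_n$ is Cauchy in $K$.
\end{proposition}
\begin{proof}
By Lemma \ref{key} we may replace $d(\hat x,\hat y)$ with
$$\rho(\hat y,x)=|ty-tx|\vee|p(x,y)-tx|\vee|p(y,x)-tx|.$$
The first claim is then the definition of equivalence. For the second, $\rho(\hat x_m,x_n)\to0$ says that $(tx_n)_n$ is a Cauchy sequence of real numbers, and that $p(x_n,x_m)-tx_n$ and $p(x_m,x_n)-tx_n$ tend to $0$. This holds exactly when $p(x_n,x_m)$ has a finite limit as $n,m\to\infty$.
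\end{proof}

We can now prove the theorem of Hofmann and Stubbe. The uniformity of the limits comes with the proof.

\begin{theorem}[{\cite[Theorem 5.3.6]{hofstu18}}]\label{main}
For every Cauchy sequence $(x_n)_n$ in a finitely typed generalised partial metric space $(X,p)$, the limits
$$q=\lim_{n,m}p(x_n,x_m),\qquad\phi(y)=\lim_np(y,x_n),\qquad\psi(y)=\lim_np(x_n,y)$$
exist, uniformly in $y$, and $\phi\colon\one_q\dist\bbX$ is a Cauchy presheaf of finite type with right adjoint $\psi$. This induces a bijection from equivalence classes of Cauchy sequences to Cauchy presheaves of finite type. The sequence converges to a point $x$ precisely when its presheaf is represented by $x$.
\end{theorem}
\begin{proof}
A triple $a\in K$ satisfies {\tt [A4]} if and only if $\inf_x\delta(a,x)\leq0$, which by Lemma \ref{key} means that $\inf_xd(a,\hat x)=0$. So \emph{the Cauchy presheaves of finite type form the closure $C$ of $\{\hat x\mid x\in X\}$ in the complete metric space $K$}.

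By Proposition \ref{seq}, a sequence $(x_n)_n$ is Cauchy if and only if $(\hat x_n)_n$ has a limit in $K$. That limit is the triple $(q,\phi,\psi)$ of the statement, and the limits so obtained are exactly the elements of $C$. By the same proposition, two Cauchy sequences have the same limit if and only if they are equivalent. By Proposition \ref{conv}, the limit is $\hat x$ if and only if $x_n\to x$.
\end{proof}

\subsection{Completeness and completion}

We end by recovering the two consequences drawn in \cite[Corollary 5.3.7 and Example 5.3.8]{hofstu18}. In the first, [P3] is not assumed.

\begin{corollary}\label{cor}
All Cauchy presheaves on a generalised partial metric space $(X,p)$ are representable if and only if $X$ has a point of type $\infty$ and every Cauchy sequence in $X'=\{x\in X\mid tx<\infty\}$ converges in $X'$.
\end{corollary}
\begin{proof}
At a point of type $\infty$, condition {\tt [A1]} forces $\phi$ and $\psi$ to be $\infty$. The instances of {\tt [A2]} and {\tt [A3]} involving that point then have right hand side $\infty$, and the point does not affect the infimum in {\tt [A4]}. So $X$ and $X'$ have the same Cauchy presheaves of finite type, with the same representing points, and Theorem \ref{main} applies to these. For $q=\infty$ the only solution of {\tt [A1]}--{\tt [A4]} is $\phi=\psi=\infty$, and it is represented by exactly the points of type $\infty$.
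\end{proof}

\begin{example}
Let $(X,p)$ be finitely typed again. In its Cauchy completion, the hom between the Cauchy presheaves $a=(q,\phi,\psi)$ and $a'=(q',\phi',\psi')$ in $C$ is the composite of $\psi$ and $\phi'$, namely
$$P(a,a')=\inf_{z\in X}\big(\psi(z)-tz+\phi'(z)\big).$$
From the definition of $d$ we have $|P(a,a')-P(b,b')|\leq d(a,b)+d(a',b')$. Also $P(\hat x,\hat y)=p(x,y)$, by [P2] and the choice $z=x$. So if $a$ and $a'$ come from the Cauchy sequences $(x_n)_n$ and $(y_n)_n$, then
$$P(a,a')=\lim_{n,m}p(x_n,y_m).$$
In particular this double limit exists, which is the lemma on double nets \cite[Lemma 5.3.5]{hofstu18} from which the original proof starts.
\end{example}

\end{document}
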